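\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\newcommand{\Expand}{\textsc{Expand}}

\begin{document}
\title{Least Unpopular Branchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
The nodes of a digraph rank their incoming edges, possibly with ties, and vote on branchings with arbitrary positive weights. It can happen that every branching loses to some other branching. One then wants a branching of minimum \emph{unpopularity factor}, that is, one whose worst defeat has the smallest ratio of votes. The corresponding problem for matchings is $\mathsf{NP}$-hard. We solve it for branchings in strongly polynomial time. The algorithm comes from an exact formula: for every supermajority threshold, the least achievable margin of defeat is the price of a cheapest arborescence, under edge prices that depend only on the instance and the threshold. The formula also gives tight worst-case bounds on these margins, and it shows that an unpopularity factor of $(1+o(1))\log n$ is achievable for all ties and weights. For preferences in partial order, we show that no approximation is possible unless $\mathsf{P}=\mathsf{NP}$.
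\end{abstract}

\section{Introduction}

Consider a loopless digraph $G$ on a set $V$ of $n$ nodes, each of which ranks the edges that enter it. A \emph{branching} is an acyclic set of edges with at most one edge entering each node. A node judges a branching by the edge that it receives, and any edge is better than none. Each node $v$ has a voting weight $w_v>0$. We write $\phi(B',B)$ for the total weight of the nodes that prefer branching $B'$ to branching $B$.

Kavitha, Kir\'aly, Matuschke, Schlotter and Schmidt-Kraepelin~\cite{KKMSS} call $B$ \emph{popular} if $\phi(B',B)\le\phi(B,B')$ for all $B'$. They show that there may be no such branching. This paper is about what to choose in that case. The following definition contains both of McCutchen's measures of unpopularity~\cite{McC}.

\begin{definition}
For a real number $t\ge0$, the \emph{$t$-margin} of a branching $B$ is
\[\mu_t(B)=\max_{B'}\ \bigl(\phi(B',B)-t\cdot\phi(B,B')\bigr).\]
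We call $B$ \emph{$t$-popular} if $\mu_t(B)=0$. The \emph{unpopularity margin} of $B$ is $\mu_1(B)$. Its \emph{unpopularity factor} $u(B)$ is the least $t$ for which $B$ is $t$-popular, or $\infty$ if there is none.
\end{definition}

\noindent{\bf An application in computational social choice.}
In liquid democracy, an edge $(x,v)$ says that voter $v$ is willing to delegate to voter $x$, and a branching is a cycle-free choice of delegations~\cite{KKMSS}. Suppose the platform replaces the current delegations only when the supporters of a change outweigh its opponents by a factor greater than $t$. The branchings that can never be replaced are then exactly the $t$-popular ones. So the minimum unpopularity factor is the mildest supermajority rule under which the electorate has a stable outcome. Weights arise when voters hold different stakes.

As an example, take the four-node instance of~\cite{KKMSS}, with rankings over in-neighbors
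\[a:\ b\succ c,\qquad b:\ a\succ d,\qquad c:\ d\succ a,\qquad d:\ c\succ b,\]
and give weight $1$ to $a$ and weight $2$ to the other nodes. The branching $\{(a,b),(a,c),(c,d)\}$ loses to $\{(d,c),(c,a),(a,b)\}$ by $3$ votes to $2$. We will see that its unpopularity factor is $3/2$ and that no branching does better.

\subsection{Our Problem and Results}

We want a branching that is as close to popular as the instance allows. For unit weights, it is shown in~\cite{KKMSS} how to minimize the unpopularity margin, and that strict rankings always permit an unpopularity factor of at most $\lfloor\log n\rfloor$. (Logarithms are to base $2$.) To our knowledge, the complexity of \emph{minimizing} the factor was not known, even for strict rankings and unit weights.

\begin{theorem}\label{thm:factor}
Given a digraph whose nodes have weak rankings and positive weights, a branching of minimum unpopularity factor can be computed in strongly polynomial time.
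\end{theorem}

We derive this from a formula that covers every $t$-margin. Let $D$ be obtained from $G$ by adding a root $r$ and, for each $v\in V$, an edge $(r,v)$ that $v$ ranks strictly last. Branchings of $G$ correspond to the spanning arborescences of $D$ rooted at $r$, which we simply call \emph{arborescences}.

\begin{theorem}\label{thm:main}
Given weak rankings, positive weights and $t\ge0$, one can compute in strongly polynomial time a price $p(e)\ge0$ for every edge $e$ of $D$ such that
\[\min_{B}\ \mu_t(B)\ =\ \min\Bigl\{\,\sum_{e\in A}p(e)\ :\ A\text{ is an arborescence of }D\Bigr\}.\]
A branching of minimum $t$-margin can also be computed in strongly polynomial time.
\end{theorem}

Evaluating $\mu_t(B)$ for one branching is a min-cost arborescence problem whose costs depend on $B$. Theorem~\ref{thm:main} says that optimizing over all $B$ reduces to a single such problem with fixed costs. Both theorems are proved in Section~\ref{sec:algo}.

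\medskip
\noindent{\bf Worst-case guarantees.}
The prices also tell us how unpopular the best branching can be (Section~\ref{sec:bounds}).

\begin{theorem}\label{thm:bounds}
Let $G$ have $n$ nodes with weak rankings.
\begin{itemize}
\item[(a)] For unit weights and every integer $t\ge0$, some branching $B$ has $\mu_t(B)\le\lfloor n/2^{t+1}\rfloor$. This is tight for all $n$ and $t$. In particular, some branching has $u(B)\le\lfloor\log n\rfloor$.
\item[(b)] For arbitrary positive weights, some branching has $u(B)\le(1+\sqrt{\log n})^2$.
\end{itemize}
\end{theorem}

\noindent{\bf Hardness for partial orders.}
With unit weights, the existence of a $1$-popular branching can be decided efficiently even for partial orders~\cite{KKMSS}. This fails at $t=2$, in the strongest possible sense.

\begin{theorem}[$\star$\footnote{The theorem marked $(\star)$ is proved in the Appendix.}]\label{thm:hard}
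For unit weights and preferences in partial order, it is $\mathsf{NP}$-hard to distinguish instances that have a branching with $u(B)\le2$ from instances in which every branching has $u(B)=\infty$.
\end{theorem}

Our positive results use that every node may be a root. Without this option, minimizing $\mu_1$ is $\mathsf{NP}$-hard~\cite{KMSY}. We do not settle the complexity of the minimum unpopularity factor in that model.

\subsection{Background and Related Work}

Popularity goes back to G\"ardenfors~\cite{Gar}, and its algorithmic study to Abraham et al.~\cite{AIKM}. Most known algorithms decide whether an exactly popular solution exists. They cover branchings~\cite{KKMSS}, assignments~\cite{assign}, and arborescences and common bases of matroids~\cite{KMSY}. Weighted voters were introduced by Mestre~\cite{Mes}, and Iwamasa et al.~\cite{IKMT} study a matroid generalization of his problem. Natsui and Takazawa~\cite{NT} find weighted popular branchings when $w_x+w_y>w_z$ for all nodes $x,y,z$. In our terms, these existence questions ask whether the minimum $1$-margin is zero. Our contribution concerns other values of $t$ and positive margins.

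Outside branchings, the results on the least unpopular solution are mostly negative. McCutchen~\cite{McC} proved that both of his measures are $\mathsf{NP}$-hard to minimize for matchings with one-sided preferences. For roommates, a factor of $O(\log n)$ is always achievable, but the optimum is $\mathsf{NP}$-hard to approximate within $4/3-\varepsilon$~\cite{HK}. A different relaxation selects a small set of solutions~\cite{KMS}. That paper also shows that, for partial orders, it is $\mathsf{NP}$-hard to decide whether a Pareto-optimal \emph{matching} exists.

\medskip
\noindent{\bf Techniques.}
We take from~\cite{KKMSS} the use of arborescence duality~\cite{Edm,Ful} to certify popularity, and the idea of shrinking a node set until it is spanned by safe edges. Their certificates for $t=1$ have two layers. For larger $t$, or with weights, the sets can be nested deeply, and each set uses up part of the tolerance of the nodes inside it. Our main idea is to give each edge a single number: how much tolerance can be left over when its head uses that edge. These labels are computed in decreasing order, as in Dijkstra's algorithm. Different labels are witnessed by different, overlapping sets. We show that a greedy top-down procedure nevertheless cuts these sets down to one consistent certificate.

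Section~\ref{sec:factor} uses Megiddo's parametric search~\cite{Meg}. The doubling idea and the tight instance in Section~\ref{sec:bounds}, and one gadget in the Appendix, are adapted from~\cite{KKMSS}.

\medskip
\noindent{\bf Notation.}
We work with arborescences in $D$, which has $m$ edges; parallel edges are allowed. The edge of $A$ entering $v$ is $A(v)$, and every node counts as its own descendant. An edge \emph{enters} a set if its head is in the set and its tail is not. We write $e\succ_v f$ if $v$ prefers $e$ to $f$, and $e\succeq_v f$ if $v$ does not prefer $f$ to $e$. In a \emph{weak ranking}, $\succeq_v$ is transitive. An edge set $F$ is \emph{upward closed} if $f\in F$ and $e\succeq_v f$ imply $e\in F$. Finally, $z^+=\max\{z,0\}$, and $w(X)=\sum_{v\in X}w_v$.

\section{Dual Certificates}\label{sec:dual}

Fix $t\ge0$ and an arborescence $A$. This section holds for arbitrary partial orders.

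\begin{definition}
A set $Y\subseteq V$ with $v\in Y$ is \emph{closed for $v$} if
\begin{itemize}
\item[(C1)] every edge $e\succ_v A(v)$ has its tail in $Y$, and
\item[(C2)] for every $u\in Y\setminus\{v\}$, every edge $e\succeq_u A(u)$ has its tail in $Y$.
\end{itemize}
\end{definition}

Applying (C2) to the edges of $A$, and using $r\notin Y$, gives the following.

\begin{observation}\label{obs:desc}
If $Y$ is closed for $v$, then every $u\in Y$ is a descendant of $v$ in $A$, and the path from $v$ to $u$ in $A$ stays inside $Y$.
\end{observation}

\begin{definition}
A \emph{dual certificate} for $A$ consists of numbers $y_v\in[0,w_v]$ and, for each $v$ with $y_v>0$, a set $Y_v$ that is closed for $v$, such that
\begin{equation}\label{eq:load}
\sum_{v\,:\,u\in Y_v\setminus\{v\}}y_v\ \le\ t\,w_u\qquad\text{for every }u\in V.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:weak}
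If $A$ has a dual certificate, then $\mu_t(A)\le\sum_v(w_v-y_v)$.
\end{lemma}
\begin{proof}
For an edge $e$ with head $u$, let $c_A(e)$ be $0$ if $u$ prefers $e$ to $A(u)$, let it be $(1+t)w_u$ if $u$ prefers $A(u)$ to $e$, and let it be $w_u$ otherwise. In the first case $e$ enters no set $Y_v$, and in the third it enters at most $Y_u$. Together with~\eqref{eq:load}, this shows that the sets entered by any edge $e$ have total $y$-value at most $c_A(e)$. Every arborescence $A'$ enters every set. Hence
\[\sum_v y_v\ \le\ \sum_{e\in A'}c_A(e)\ =\ w(V)-\phi(A',A)+t\,\phi(A,A'),\]
which is the claim. \qed
\end{proof}

We turn to lower bounds on $\mu_t(A)$. Call $A$ \emph{Pareto-optimal} if no $A'$ has $\phi(A',A)>0=\phi(A,A')$. This is equivalent to $u(A)<\infty$. A directed path ending at $v$ is \emph{improving} if $v$ prefers its last edge to $A(v)$, and each of its other edges $e=(x,u)$ satisfies $e\succeq_u A(u)$. For the rest of this section, let $Y_v$ consist of $v$ and all nodes on improving paths that end at $v$.

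\begin{lemma}\label{lem:structure}
Let $A$ be Pareto-optimal.
\begin{itemize}
\item[(1)] Each $Y_v$ is closed for $v$.
\item[(2)] If $u\in Y_v\setminus\{v\}$, then $Y_u\subseteq Y_v\setminus\{v\}$. If $Y_u\cap Y_v\ne\emptyset$, then $u\in Y_v$ or $v\in Y_u$.
\item[(3)] For every $Q\subseteq V$ there is an arborescence $A'$ such that only nodes of $Q$ prefer $A$ to $A'$, while every $v\notin Q$ with $Y_v\cap Q\ne\emptyset$ prefers $A'$ to $A$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Suppose an improving path starts at $r$. Give its nodes their edges on the path, and let all other nodes keep their edges in $A$. The result is an arborescence in which one node is better off and none is worse off, a contradiction. So $Y_v\subseteq V$. Condition (C1) is immediate. For (C2), let $u\in Y_v\setminus\{v\}$, take an improving path from $u$ to $v$, and let $e=(x,u)\succeq_uA(u)$. Either $x$ lies on this path, or $e$ extends it to an improving path. In both cases $x\in Y_v$.

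(2) Let $u\in Y_v\setminus\{v\}$. By Observation~\ref{obs:desc}, an improving path to $u$ consists of descendants of $u$, so it avoids $v$. Applying (C2) backwards along the path shows that it lies in $Y_v$. Next, let $x\in Y_u\cap Y_v$. Both $u$ and $v$ are ancestors of $x$, so by symmetry we may assume that $u$ lies on the path from $v$ to $x$ in $A$. Then $u\in Y_v$ by Observation~\ref{obs:desc}.

(3) We grow an out-tree $T$, starting with $r$ and the edges $(r,q)$ for $q\in Q$. Process the nodes $v\notin Q$ with $Y_v\cap Q\ne\emptyset$ in nondecreasing order of $|Y_v|$. For each of them, take an improving path from $Q$ to $v$, and add to $T$ the part that follows its last node in $T$. The node $v$ was not yet in $T$: otherwise $v\in Y_{v'}\setminus\{v'\}$ for an earlier node $v'$, and (2) would give $|Y_v|<|Y_{v'}|$. So $v$ receives an edge that it prefers to $A(v)$, and no added node is worse off. At the end, the nodes outside $T$ keep their edges in $A$. \qed
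\end{proof}

For Pareto-optimal $A$, define the \emph{slack} of $v$, by induction on $|Y_v|$, as
\begin{equation}\label{eq:slack}
\sigma_v=\min\Bigl(\{t\,w_v\}\cup\{\sigma_u-w_v:\ u\in Y_v\setminus\{v\}\}\Bigr).
\end{equation}

\begin{lemma}\label{lem:slack}
If $A$ is Pareto-optimal, then $\mu_t(A)\ge\sum_v\min\{w_v,(-\sigma_v)^+\}$.
\end{lemma}
\begin{proof}
Let each $v$ with $\sigma_v<t\,w_v$ point to one node $u\in Y_v\setminus\{v\}$ with $\sigma_v=\sigma_u-w_v$. Slack increases along pointers, so they form no cycle. Suppose that two nodes $v\ne v'$ point to the same $u$. By Lemma~\ref{lem:structure}(2) we may assume $v'\in Y_v\setminus\{v\}$. Then $\sigma_v\le\sigma_{v'}-w_v<\sigma_u-w_v$, a contradiction.

So the pointers partition $V$ into chains $v_k\to\dots\to v_1\to v_0$, where $k\ge0$, with $\sigma_{v_0}=t\,w_{v_0}$ and $\sigma_{v_i}=\sigma_{v_{i-1}}-w_{v_i}$. The term of $v_0$ in the sum is $0$, and the term of $v_i$ for $i\ge1$ is $(-\sigma_{v_i})^+-(-\sigma_{v_{i-1}})^+$. Thus the chain contributes
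\[(-\sigma_{v_k})^+=(w_{v_1}+\dots+w_{v_k}-t\,w_{v_0})^+.\]
Let $Q$ consist of the nodes $v_0$ of all chains with a positive contribution. In such a chain, every $v_i$ with $i\ge1$ satisfies $v_i\notin Q$ and $v_0\in Y_{v_i}$. For the arborescence $A'$ of Lemma~\ref{lem:structure}(3), the value $\phi(A',A)-t\,\phi(A,A')$ is therefore at least the sum of all contributions. \qed
\end{proof}

\section{Least Unpopular Branching Algorithm}\label{sec:algo}

From now on, preferences are weak rankings. An edge $f$ with head $u\in X$ is \emph{safe in $X$} if every edge $e\succeq_u f$ has its tail in $X$. The edges that are safe in $X$ form an upward closed set, and they remain safe in every superset of $X$.

For a node $v$ and an edge set $F$, consider the sets $X\subseteq V$ with $v\in X$ in which $v$ reaches every node along edges of $F$ that are safe in $X$. A union of such sets is again such a set. We call the largest one the \emph{territory} $X(v,F)$. To compute it, start with $X=V$, and repeatedly replace $X$ by the set of nodes that $v$ reaches along edges of $F$ that are safe in $X$. This takes $O(mn)$ time.

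\begin{observation}\label{obs:nested}
If $F'\subseteq F$ and $u\in X(v,F)$, then $X(u,F')\subseteq X(v,F)$.
\end{observation}

Indeed, $v$ reaches all nodes in the union of the two territories along edges of $F$ that are safe in this union. Taking $u=v$ shows that territories grow with $F$.

The algorithm gives each edge $e$ a \emph{label} $\lambda(e)\in\mathbb{R}\cup\{-\infty\}$. In terms of these labels, we define for every real $\kappa$
\begin{gather*}
F_\kappa=\{e:\lambda(e)\ge\kappa\},\qquad X_v^\kappa=X(v,F_{\kappa+w_v}),\\
S_v^\kappa=\{e\in F_{\kappa+w_v}:\ e\text{ is safe in }X_v^\kappa\}.
\end{gather*}

\begin{enumerate}
\item \emph{Labels.} For each $v$, give all top-ranked edges of $v$ the label $t\,w_v$. Let $F=\emptyset$. While some labeled edge is not in $F$:
\begin{itemize}
\item add to $F$ such an edge with the largest label, say $\kappa$;
\item for every $v$ and every unlabeled edge $e$ entering $v$ such that all edges $e'\succ_v e$ have their tails in $X(v,F)$, set $\lambda(e)=\min\{t\,w_v,\ \kappa-w_v\}$.
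\end{itemize}
Edges that remain unlabeled get the label $-\infty$.

\item \emph{Prices.} For each edge $e$ with head $v$, let $p(e)=\min\{w_v,(-\lambda(e))^+\}$. Compute an arborescence $A^*$ of minimum total price $p(A^*)$. Let
\begin{align*}
R&=\{v\in V:\ p(A^*(v))=w_v\},\\
S_0&=F_0\cup\{e:\ e\succeq_v A^*(v)\text{ for some }v\in V\setminus R\}.
\end{align*}

\item \emph{Expansion.} Set $A(v)=(r,v)$ for all $v\in R$, call $\Expand(S_0,V\setminus R)$, and return $A$.
\end{enumerate}

\noindent The procedure $\Expand(S,U)$ repeats the following while $U\ne\emptyset$.
\begin{itemize}
\item[(i)] Let $\kappa$ be the largest label of an edge of $S$ that enters $U$, and let $v$ be the head of such an edge. We say that $v$ is \emph{picked with label $\kappa$}.
\item[(ii)] Let $A(v)$ be an edge that $v$ ranks highest among the edges of $S$ that enter $U$ at $v$.
\item[(iii)] Set $Y_v=X_v^\kappa\cap U$, call $\Expand(S_v^\kappa,Y_v\setminus\{v\})$, and then remove $Y_v$ from $U$.
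\end{itemize}

Consider the example from the introduction with $1\le t\le2$. The top edge of $a$ gets label $t$, and the other top edges get label $2t$. The second choices of $a,b,c,d$ get the labels $t,\ t-2,\ 2t-2,\ 2t-2$, and their edges from $r$ get the labels $2t-3,\ 2t-4,\ t-2,\ t-2$. The arborescence $\{(r,a),(a,b),(a,c),(c,d)\}$ is a cheapest one and has price $(3-2t)^+$. So the minimum unpopularity factor is $3/2$.

Step~3 cannot be skipped. In a $2$-cycle with unit weights and $t=1$, all prices are zero, so $A^*$ could make both nodes children of $r$.

\paragraph{\bf Correctness of the algorithm.}
We need only the following property of the labels.

\begin{lemma}\label{lem:labels}
An edge $e$ entering $v$ lies in $F_\kappa$ if and only if $\kappa\le t\,w_v$ and every edge $e'\succ_v e$ has its tail in $X_v^\kappa$. In particular, $F_\kappa$ and $S_v^\kappa$ are upward closed.
\end{lemma}
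\begin{proof}
Each new label is smaller than the label of the edge just added. So edges join $F$ in nonincreasing order of labels, and each $F_{\kappa'}$ is the value of $F$ at some moment.

The claim is clear for top-ranked edges. For any other edge $e$, consider the condition that $X(v,F)$ contains the tails of all edges $e'\succ_v e$. It fails for $F=\emptyset$, because there are no loops, and once it holds it continues to hold. Let $\kappa_0$ be the label of the edge whose addition makes it hold, with $\kappa_0=-\infty$ if this never happens. The condition holds for $F_{\kappa+w_v}$ exactly when $\kappa+w_v\le\kappa_0$. Since $\lambda(e)=\min\{t\,w_v,\kappa_0-w_v\}$, the claim follows. \qed
\end{proof}

\begin{theorem}\label{thm:lower}
Every arborescence has $t$-margin at least $p(A^*)$.
\end{theorem}
\begin{proof}
Let $\hat A$ be any arborescence. Among the arborescences $A$ with $A(v)\succeq_v\hat A(v)$ for all $v$, choose one that minimizes the sum of the ranks of its edges. Then $A$ is Pareto-optimal. For every $A'$ we have $\phi(A',A)\le\phi(A',\hat A)$ and $\phi(A,A')\ge\phi(\hat A,A')$, so $\mu_t(A)\le\mu_t(\hat A)$.

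Let $Y_v$ and $\sigma_v$ be defined for $A$ as in Section~\ref{sec:dual}. We prove $\lambda(A(v))\ge\sigma_v$ by induction on $|Y_v|$. For each $u\in Y_v\setminus\{v\}$, induction and~\eqref{eq:slack} give $\lambda(A(u))\ge\sigma_u\ge\sigma_v+w_v$. Also, $A(u)$ is safe in $Y_v$ by (C2). By Observation~\ref{obs:desc}, $v$ reaches all of $Y_v$ along these edges, so $Y_v\subseteq X_v^{\sigma_v}$. Now (C1), the inequality $\sigma_v\le t\,w_v$, and Lemma~\ref{lem:labels} give $A(v)\in F_{\sigma_v}$.

Hence $p(A(v))\le\min\{w_v,(-\sigma_v)^+\}$ for all $v$. By Lemma~\ref{lem:slack}, we obtain $p(A^*)\le p(A)\le\mu_t(A)\le\mu_t(\hat A)$. \qed
\end{proof}

\begin{theorem}\label{thm:upper}
The algorithm returns an arborescence $A$ with $\mu_t(A)\le p(A^*)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:labels}, labels do not decrease as we move up a node's ranking. So $S_0$ is upward closed, and each $e\in S_0$ with head $v$ satisfies
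\begin{equation}\label{eq:S0}
\lambda(e)>-w_v\qquad\text{and}\qquad p(e)\le p(A^*(v)).
\end{equation}
For the same reason, a node $v$ picked with label $\kappa$ has $\lambda(A(v))=\kappa$.

\smallskip
\emph{The procedure is well defined.} We claim that every call $\Expand(S,U)$ has two properties.
\begin{itemize}
\item[(P1)] Every nonempty subset of $U$ is entered by an edge of $S$.
\item[(P2)] Whenever the call picks a node $v$ with label $\kappa$, we have $S_v^\kappa\subseteq S$.
\end{itemize}
In the first call, (P1) holds because $A^*(v)\in S_0$ for all $v\notin R$. By~\eqref{eq:S0} we have $\kappa+w_v>0$, so $S_v^\kappa\subseteq F_0$, which gives (P2).

Now consider the call made for a node $z$ that was picked with label $\kappa'$. Here $U\subseteq X_z^{\kappa'}\setminus\{z\}$, and $z$ reaches all of $X_z^{\kappa'}$ along $S=S_z^{\kappa'}$. This gives (P1). If the call picks $v$ with label $\kappa$, then $v\in X_z^{\kappa'}$ and $\kappa\ge\kappa'+w_z$. Observation~\ref{obs:nested} gives $X_v^\kappa\subseteq X_z^{\kappa'}$, and (P2) follows.

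By (P1), step (i) is always possible, and every node of $V\setminus R$ is picked exactly once. By (P2), all edges chosen during a call, at any depth, belong to the set $S$ of that call.

\smallskip
\emph{Each $Y_v$ satisfies (C1) and (C2).} Consider the moment when $v$ is picked with label $\kappa$ in $\Expand(S,U)$. An edge $e\succ_v A(v)$ has its tail in $X_v^\kappa$ by Lemma~\ref{lem:labels}. It belongs to $S$, since $S$ is upward closed, so by the choice in (ii) its tail is also in $U$. This proves (C1).

Next, let $e\in S_v^\kappa$ have its head in $Y_v$. By (P2), $e$ belongs to $S$. Its label is at least $\kappa+w_v>\kappa$, so by the choice in (i) it does not enter $U$. Its tail is thus in $U$, and it is in $X_v^\kappa$ because $e$ is safe. We have shown:
\begin{equation}\label{eq:key}
\text{no edge of }S_v^\kappa\text{ enters }Y_v.
\end{equation}
Every $u\in Y_v\setminus\{v\}$ receives an edge of the upward closed set $S_v^\kappa$. So~\eqref{eq:key} implies (C2).

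\smallskip
\emph{$A$ is an arborescence.} When $v$ is picked, the tail of $A(v)$ lies outside the current set $U$. In the first call, it is therefore in $R\cup\{r\}$ or was picked earlier. In the call made for a node $z$, it lies in $Y_z\setminus U$ by~\eqref{eq:key}, so it was picked earlier as well. Hence $A$ has no cycle.

\smallskip
\emph{The dual certificate.} Write $\kappa_v=\lambda(A(v))$. Let $y_v=0$ for $v\in R$. For $v\notin R$ we have $A(v)\in S_0$, and we let
\[y_v=w_v-p(A(v))=\min\{w_v,\ \kappa_v+w_v\}.\]
Fix a node $u$. The nodes $v$ with $u\in Y_v\setminus\{v\}$ are those whose recursive calls are in progress when $u$ is picked. If there are none, \eqref{eq:load} is trivial. Otherwise list them from the outermost as $v_1,\dots,v_k$, and put $v_{k+1}=u$. Then $\kappa_{v_{i+1}}\ge\kappa_{v_i}+w_{v_i}$ for $1\le i\le k$. Consequently $y_{v_1}\le\kappa_{v_2}$, and $y_{v_i}\le\kappa_{v_{i+1}}-\kappa_{v_i}$ for $2\le i\le k$. Summing up,
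\[y_{v_1}+\dots+y_{v_k}\ \le\ \kappa_u\ \le\ t\,w_u,\]
which is~\eqref{eq:load}. Lemma~\ref{lem:weak} and~\eqref{eq:S0} now give
\[\mu_t(A)\ \le\ w(R)+\sum_{v\notin R}p(A(v))\ \le\ p(A^*),\]
as required. \qed
\end{proof}

Step~1 has at most $m$ iterations, each of which computes $n$ territories. It takes $O(m^2n^2)$ operations and dominates the running time. Every finite label is some $t\,w_v$ minus a sum of at most $m$ weights, so all numbers have polynomial size. This proves Theorem~\ref{thm:main}.

\subsection{Minimizing the unpopularity factor}\label{sec:factor}

The edges of price zero are those in $F_0$. So Theorems~\ref{thm:lower} and~\ref{thm:upper} give the following test.

\begin{corollary}\label{cor:test}
A $t$-popular arborescence exists if and only if $r$ reaches every node along edges of $F_0$.
\end{corollary}

\noindent{\bf Proof of Theorem~\ref{thm:factor}.}
Let $t^*$ be the minimum unpopularity factor, so the test succeeds exactly for $t\ge t^*$. A Pareto-optimal arborescence exists, and hence $t^*\le w(V)/\min_v w_v$. If the test succeeds for $t=0$, then $t^*=0$. Otherwise we maintain numbers $\ell<t^*\le h$, starting with $\ell=0$ and $h=w(V)/\min_vw_v$.

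Following Megiddo~\cite{Meg}, we run step~1 and compute $F_0$ with $t$ as a symbol that ranges over the open interval $(\ell,h)$. Ties are broken by a fixed order of the edges. The run depends on $t$ only through $O(m^2)$ comparisons between affine functions of $t$. If two compared functions cross at a point $t_0\in(\ell,h)$, we carry out the test for $t_0$. We replace $h$ by $t_0$ if it succeeds, and $\ell$ by $t_0$ if it fails. The comparison then has the same outcome on the whole interval, and the run continues.

At the end, $F_0$ is the same for all $t\in(\ell,h)$. The test fails for $t$ slightly above $\ell$, so it fails on the whole interval. Thus $t^*=h$, and the algorithm with $t=h$ returns the desired arborescence. \qed

\medskip
For unit weights no search is needed. Changing $t$ shifts all labels equally, so $\lambda(e)=t-\mathrm{lev}(e)$, where $\mathrm{lev}(e)\in\{0,1,2,\dots,\infty\}$ does not depend on $t$. The minimum unpopularity factor is then the bottleneck value $\min_A\max_{e\in A}\mathrm{lev}(e)$.

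\section{How Unpopular Can the Best Branching Be?}\label{sec:bounds}

A \emph{source} of an edge set $F$ is a strongly connected component $K\subseteq V$ of $(V\cup\{r\},F)$ that no edge of $F$ enters. By Corollary~\ref{cor:test}, a $t$-popular arborescence exists if and only if $F_0$ has no source. For unit weights we get an exact count.

\begin{corollary}\label{cor:minmax}
For unit weights and integer $t\ge0$, the minimum $t$-margin equals the number of sources of $F_0$.
\end{corollary}
\begin{proof}
All finite labels are integers, so edges in $F_0$ have price $0$ and all other edges have price $1$. An arborescence must enter every source, each time with a different edge of price $1$. Conversely, $F_0$ together with one edge from $r$ into each source contains an arborescence. Now apply Theorem~\ref{thm:main}. \qed
\end{proof}

Let $K$ be a source of $F_\kappa$ and let $\kappa'\ge\kappa$. No edge of $F_{\kappa'}$ enters $K$. So $K$ contains a source of $F_{\kappa'}$, and every node of $K$ is reachable in $F_{\kappa'}$ from such a source. The next lemma shows when $K$ must contain at least two of them.

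\begin{lemma}\label{lem:split}
Let $K$ be a source of $F_\kappa$, and let $K'\subseteq K$ be a source of $F_{\kappa'}$. If some $v\in K'$ satisfies $\kappa\le t\,w_v$ and $\kappa+w_v\le\kappa'$, then $K$ contains another source of $F_{\kappa'}$.
\end{lemma}
\begin{proof}
Otherwise $v$ reaches all of $K$ along edges of $F_{\kappa'}\subseteq F_{\kappa+w_v}$. These edges are safe in $K$, since $F_\kappa$ is upward closed and has no edge entering $K$. Hence $K\subseteq X_v^\kappa$. Let $e$ be a highest-ranked edge of $v$ among those with tail outside $K$; the edge $(r,v)$ shows that one exists. Lemma~\ref{lem:labels} gives $e\in F_\kappa$, so $K$ is not a source of $F_\kappa$. \qed
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:bounds}, part (a).}
The set $F_{t+1}$ is empty and has $n$ sources. By Lemma~\ref{lem:split}, for $\kappa=t,t-1,\dots,0$, every source of $F_\kappa$ contains at least two sources of $F_{\kappa+1}$. So $F_0$ has at most $n/2^{t+1}$ sources, and Corollary~\ref{cor:minmax} gives the bound. It is zero for $t=\lfloor\log n\rfloor$.

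For tightness we use the instance of~\cite{KKMSS}. Its node set is $\{0,1\}^{t+1}$, and the $j$th choice of a node is the edge from its neighbor along coordinate $j$. By Lemma~\ref{lem:labels} and induction on $j=0,\dots,t$, the set $F_{t-j}$ consists of the edges along the first $j+1$ coordinates, and its territories are the corresponding subcubes. So the whole cube is a source of $F_0$. Take $\lfloor n/2^{t+1}\rfloor$ disjoint cubes and add isolated nodes. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:bounds}, part (b).}
The case $n=1$ is trivial, so let $n\ge2$. Fix $t\ge0$ and $\gamma>1$. We claim that, for every $\kappa\ge0$ and every source $K$ of $F_\kappa$ with smallest node weight $\omega$,
\begin{equation}\label{eq:size}
|K|\ \ge\ 2^{(t-x)/\gamma},\qquad\text{where }x=\max\Bigl\{\frac{\kappa}{\omega},\ \frac{\gamma}{\gamma-1}\Bigr\}.
\end{equation}
This is trivial if $x\ge t$, and in particular for $\kappa\ge t\max_vw_v$. Let $x<t$, so that $\kappa\le t\,w_v$ for all $v\in K$. Put $\kappa'=\kappa+\gamma\omega$. Since $\kappa'\ge\kappa+\min_vw_v$, we may assume by downward induction that~\eqref{eq:size} holds for $\kappa'$. For a source $K'\subseteq K$ of $F_{\kappa'}$, let $\omega'\ge\omega$ and $x'$ be the corresponding values.

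\smallskip
{\bf Case 1.} Some such $K'$ has $\omega'\ge\gamma\omega$. Then $\kappa'/\omega'\le x/\gamma+1\le x$, where the last step uses $x\ge\gamma/(\gamma-1)$. So $x'\le x$, and~\eqref{eq:size} follows from $|K|\ge|K'|$.

\smallskip
{\bf Case 2.} Every such $K'$ has $\omega'<\gamma\omega$. Apply Lemma~\ref{lem:split} to a lightest node of one of them. It shows that $K$ contains at least two sources of $F_{\kappa'}$. Each has $x'\le x+\gamma$, so $|K|\ge2\cdot2^{(t-x-\gamma)/\gamma}=2^{(t-x)/\gamma}$.

\smallskip
This proves~\eqref{eq:size}. For $\kappa=0$, it shows that $F_0$ can have a source only if $t\le\gamma\log n+\gamma/(\gamma-1)$. With $\gamma=1+1/\sqrt{\log n}$, the right-hand side equals $(1+\sqrt{\log n})^2$. So a $t$-popular arborescence exists for every larger $t$. \qed

\appendix
\section*{Appendix}
\section{Hardness for Partial Orders: Proof of Theorem~\ref{thm:hard}}

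We reduce from \textsc{3D-Matching}, which is $\mathsf{NP}$-hard~\cite{Karp}. The input consists of disjoint sets $I,J,L$ of equal size and a set of triples $T\subseteq I\times J\times L$. The question is whether $T$ contains a \emph{perfect matching}, that is, $|I|$ pairwise disjoint triples. We may assume that $|I|\ge2$ and that every $i\in I$ lies in some triple.

The graph has a node $s$ whose only incoming edge is $(r,s)$, and two nodes $o_i,a_i$ for each $i\in I$. For each $j\in J\cup L$ it has a directed cycle $C_j$ on nodes $j_i$, $i\in I$, and we fix one node $j_*$ of this cycle. The remaining edges and the preferences are as follows. Edges from $r$ are ranked below all others, and pairs that are not mentioned are incomparable.
\begin{itemize}
\item The node $j_i$ prefers its edge on $C_j$ to the edge $(o_i,j_i)$.
\item The node $o_i$ has two parallel edges $d_1,d_2$ from $a_i$ and two parallel edges $g_1,g_2$ from $s$, with $d_1\succ g_1$ and $d_2\succ g_2$. This gadget appears in the hardness proof for the margin in~\cite{KKMSS}.
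\item The node $a_i$ has parallel edges from $o_i$: an edge $e_0$, and an edge $e_\tau$ for each triple $\tau$ containing $i$. It also has an edge $f_s$ from $s$, and an edge $f_j$ from $j_*$ for each $j\in J\cup L$. We set $e_0\succ f_j$ for all $j\in J\cup L$. For each $\tau$, we set $e_\tau\succ f_s$, and $e_\tau\succ f_j$ for all $j\in J\cup L$ that are not in $\tau$.
\end{itemize}

Suppose first that $M$ is a perfect matching. For each $\tau=(i,j,l)\in M$, let $A(o_i)=g_1$ and $A(a_i)=e_\tau$, enter $C_j$ and $C_l$ by the edges $(o_i,j_i)$ and $(o_i,l_i)$, and give the other nodes of these cycles their cycle edges. With $(r,s)$, this is an arborescence $A$. Define
\[Y_{o_i}=\{o_i,a_i\}\cup C_j\cup C_l,\qquad Y_{j_i}=C_j,\qquad Y_{l_i}=C_l,\]
and let $Y_v=\{v\}$ for all other nodes. Each $Y_v$ is closed for $v$. In particular, the edges of $a_i$ that are not worse than $e_\tau$ have their tails in $\{o_i,j_*,l_*\}$. Every node lies in at most two sets besides its own. So Lemma~\ref{lem:weak}, with $t=2$ and all $y_v=1$, gives $u(A)\le2$.

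Conversely, suppose that $u(A)<\infty$ for some arborescence $A$. Then $A$ is Pareto-optimal, and we use the sets $Y_v$ of Lemma~\ref{lem:structure}. We have $Y_s=\{s\}$. No other set contains $s$, by (C2) and $A(s)=(r,s)$. Whichever edge $o_i$ uses, one of $g_1,g_2$ is not worse than it. By (C2), it follows that
\begin{equation}\label{eq:oi}
o_i\notin Y_v\qquad\text{for all }v\ne o_i.
\end{equation}

Every edge of $a_i$ that does not come from $o_i$ is worse than some edge from $o_i$. So (C1) and~\eqref{eq:oi} force $a_i$ to use an edge from $o_i$. Then $o_i$ uses an edge from $s$ or $r$, and it prefers one of $d_1,d_2$ to this edge. Hence $a_i\in Y_{o_i}$.

If $A(a_i)=e_0$, then (C2) applied to $f_s$ gives $s\in Y_{o_i}$, which is impossible. So $A(a_i)=e_\tau$ for some triple $\tau=(i,j,l)$, and (C2) gives $j_*,l_*\in Y_{o_i}$. By~\eqref{eq:oi} and Lemma~\ref{lem:structure}(2), the sets $Y_{o_i}$ are pairwise disjoint. The triples chosen by the nodes $a_i$ therefore form a perfect matching. \qed

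\end{document}
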